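\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title{A short proof of the Christ--Xue smoothness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christ and Xue proved smoothness and decay for solutions of the Euler--Lagrange equation of the $L^{(d+1)/d}\to L^{d+1}$ inequality for convolution with the paraboloid. We prove their theorem by a change of variables and one application of the inverse function theorem. The proof gives real analyticity and the optimal decay exponent at no extra cost.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, $p=(d+1)/d$ and $q=d+1$, and write $x=(x',x_d)\in\R^{d-1}\times\R$. Convolution with the paraboloid and its transpose are
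\[
Tf(x)=\int_{\R^{d-1}}f(y',x_d-|x'-y'|^2)\,dy',\quad
T^*f(y)=\int_{\R^{d-1}}f(x',y_d+|x'-y'|^2)\,dx'.
\]
The classical inequality
\begin{equation}\label{ineq}
\|Tf\|_q\le A\|f\|_p
\end{equation}
is a form of the endpoint Radon transform inequality \cite{OS,C}. Its Euler--Lagrange equation is
\begin{equation}\label{EL}
f=\lambda\,N\big(T^*N(Tf)\big),
\end{equation}
where $N$ is the $d$th power.

Christ and Xue \cite[Theorem 1.1]{CX} proved the following for $N(z)=z^d$ and $\lambda\in\R$. \emph{Every real-valued solution $f\in L^p(\R^d)$ of \eqref{EL} is $C^\infty$, all its derivatives are bounded, and there is $\delta>0$ such that $(1+|x|)^\delta\nabla^kf\in L^p$ for all $k\ge0$.} They state the same conclusion for complex $f$ and $\lambda$ when $d$ is even. The difficulty is that \eqref{EL} is scale invariant, so iterating it gains neither integrability nor smoothness.

\subsection*{Previous work}
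The proof in \cite{CX} has three stages. A long case analysis gives weighted inequalities for $T$. A contraction argument in weighted spaces then gives some decay. Finally, decay is converted into smoothness by means of $A_p$ weights, Littlewood--Paley theory and a weighted Leibniz rule for mollified fractional derivatives. The most recent treatment we know is that of Flock \cite{F25}, who extends this scheme to $k$-plane transforms and corrects a technical error in the mollified derivatives.

Christ \cite{C} identified the extremizers of \eqref{ineq}. Taking the theorem of \cite{CX} as input, he also used a projective symmetry to obtain asymptotic expansions of solutions at infinity, and hence their sharp decay rate. Milman, Shabelman and Yehudayoff \cite[Theorem A.1]{MSY} used fractional Sobolev spaces to show that \emph{bounded} solutions of the corresponding equation on the sphere are smooth. Boundedness on the sphere amounts to the sharp decay of $f$, so their result starts after the scale-critical step.

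\subsection*{Results}
Put
\[
a(y)=\big(\sqrt2\,y',\ y_d+|y'|^2,\ 1\big)\in\R^{d+1}.
\]
Functions equal almost everywhere are identified, and ``analytic'' means real analytic.

\begin{theorem}\label{main}
Let $d\ge2$ and $\lambda\in\C$, and let $N(z)$ be any homogeneous polynomial of degree $d$ in $z$ and $\bar z$. Every solution $f\in L^p(\R^d;\C)$ of \eqref{EL} is analytic, and for every multi-index $\alpha$,
\begin{equation}\label{decay}
|\partial^\alpha f(y)|\le C_{\alpha,f}\,|a(y)|^{-d}.
\end{equation}
In particular, $\partial^\alpha f$ is bounded, and $(1+|y|)^\delta\partial^\alpha f\in L^p$ whenever $0\le\delta<d/(2d+2)$.
\end{theorem}

With $N(z)=z^d$ this contains the Christ--Xue theorem, real and complex, in every dimension.

For complex critical points, \cite{CX} interprets $z^d$ as $z|z|^{d-1}$. This is a polynomial, and so is covered by Theorem~\ref{main}, exactly when $d$ is odd. Under that interpretation the word ``even'' in their statement should read ``odd'': their proof needs multilinearity, and \cite{F25} states its complex case for odd exponents. The next result shows that this correction is necessary, and says what survives for even $d$.

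\begin{theorem}\label{even}
Let $d$ be even and $N(z)=z|z|^{d-1}$.
\begin{enumerate}
\item[(a)] Every solution $f\in L^p(\R^d;\C)$ of \eqref{EL} is $C^{d-1}$ and satisfies \eqref{decay} for $|\alpha|\le d-1$.
\item[(b)] For $d=2$ there is such a solution, with $\lambda>0$, that is not $C^2$.
\end{enumerate}
\end{theorem}

Our main contribution is the proof of Theorem~\ref{main}, which is complete in Sections~\ref{s:transfer}--\ref{s:end}. It obtains all derivatives and the decay at once, without weighted inequalities, singular integrals, fractional derivatives or a bootstrap. To our knowledge, the analyticity of general solutions and Theorem~\ref{even} are also new. Section~\ref{s:even} proves Theorem~\ref{even} and is not needed for Theorem~\ref{main}.

\subsection*{Tools and credit}
Besides \eqref{ineq}, which \cite{CX} also takes as given, the proof of Theorem~\ref{main} uses only textbook facts: the action of the Funk and Poisson transforms on spherical harmonics, the Riesz--Thorin theorem, the inverse function theorem in Banach spaces, and the embedding $W^{1,q}\subset C^0$ for $q>d$.

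The equivalence of $T$ with the Radon transform and with its spherical version is known \cite{C,F13}; we verify it directly. Splitting a critical coefficient into a bounded part and a small part goes back to Brezis and Kato \cite{BK}. Deriving regularity from symmetry and the implicit function theorem is an idea of Dancer \cite{D} and Angenent \cite{A}; see also \cite{KR}. We use none of these authors' theorems.

\section{Transfer to the sphere}\label{s:transfer}

Let $S$ be the unit sphere of $\R^{d+1}$, with normalized measure, and write $\hat z=z/|z|$. The Funk transform $RF(\xi)$ is the mean of $F$ over $S\cap\xi^\perp$. It commutes with rotations, annihilates odd functions, produces even functions, and is a contraction on every $L^s(S)$. Put
\[
b(x)=\big(\sqrt2\,x',\ -1,\ x_d-|x'|^2\big),
\]
so that $a(y)\cdot b(x)=x_d-y_d-|x'-y'|^2$.

\begin{lemma}\label{transfer}
There are constants $c_0,c>0$ such that, for even $F\ge0$ on $S$, and hence also for even $F\in L^1(S)$,
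\begin{gather}
\int_{\R^d}|a|^{-d-1}F(\hat a)=\int_{\R^d}|b|^{-d-1}F(\hat b)=c_0\int_SF,\label{mass}\\
T\big(|a|^{-d}F(\hat a)\big)=c\,|b|^{-1}RF(\hat b),\qquad
T^*\big(|b|^{-d}F(\hat b)\big)=c\,|a|^{-1}RF(\hat a).\label{inter}
\end{gather}
\end{lemma}

\begin{proof}
Let $E\subset\R^{d+1}$ be a subspace of dimension $n$, and let $H$ be an affine hyperplane of $E$ at distance $h>0$ from $0$. Radial projection maps $H$ onto a hemisphere of $S\cap E$, with Jacobian $h|z|^{-n}$. Thus, with $\sigma$ denoting surface measure,
\begin{equation}\label{solid}
h\int_H|z|^{-n}F(\hat z)\,d\sigma(z)=\frac12\int_{S\cap E}F\,d\sigma .
\end{equation}
The maps $a$ and $b$ parametrize $\{z_{d+1}=1\}$ and $\{z_d=-1\}$ with constant Jacobian $2^{(d-1)/2}$. So $E=\R^{d+1}$ gives \eqref{mass}.

Next fix $x$, and take $E=b(x)^\perp$ and $H=E\cap\{z_{d+1}=1\}$. Then $H$ is parametrized by
\[
y'\mapsto a(y',x_d-|x'-y'|^2)=\big(\sqrt2\,y',\ b_{d+1}(x)+2x'\cdot y',\ 1\big).
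\]
With $m=(1+2|x'|^2)^{1/2}$, we have $d\sigma=2^{(d-1)/2}m\,dy'$ and $h^2=1+b_{d+1}^2/m^2=|b|^2/m^2$. Hence \eqref{solid} is the first identity in \eqref{inter}, with $c=2^{-(d+1)/2}\sigma(S^{d-1})$. The second is the same computation with $E=a(y)^\perp$ and $H=E\cap\{z_d=-1\}$.
\end{proof}

Since $dp=q=d+1$, the lemma turns \eqref{ineq} into
\begin{equation}\label{Rpq}
\|RF\|_{L^q(S)}\le C\|F\|_{L^p(S)}
\end{equation}
for even $F$, and hence for all $F$.

By \eqref{mass}, the formula $f=|a|^{-d}F(\hat a)$ is a bijection between functions $f\in L^p(\R^d)$ and even functions $F\in L^p(S)$. Set $u=cRF$ and $v=cRN(u)$; both lie in $L^q(S)$ by \eqref{Rpq}. Because $N(tz)=t^dN(z)$ for $t>0$, \eqref{inter} gives
\[
Tf=|b|^{-1}u(\hat b),\qquad T^*N(Tf)=|a|^{-1}v(\hat a).
\]
Therefore \eqref{EL} is equivalent to
\begin{equation}\label{system}
F=\lambda N(v),\qquad u=cRF,\qquad v=cRN(u).
\end{equation}
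In particular, the pair $w=(u,v)$, with values in $\C^2=\R^4$, satisfies $w=RQ(w)$, where $Q(u,v)=c\,(\lambda N(v),N(u))$ and $R$ acts on each component.

\section{Regularity on the sphere}\label{s:reg}

\begin{proposition}\label{reg}
Let $Q:\R^n\to\R^n$ be a homogeneous polynomial map of degree $d$. If $w\in L^q(S;\R^n)$ and $w=RQ(w)$, then $w$ is analytic.
\end{proposition}

The idea is that solutions near $w$ depend analytically on their own mollifications, and small rotations of $w$ are such solutions.

\begin{proof}
\emph{Step 1: mollification.} For $0<r<1$ let
\[
P_r\phi(\xi)=\int_S\frac{1-r^2}{|r\xi-\eta|^{d+1}}\,\phi(\eta)\,d\eta,\qquad K_r=(I-P_r)R.
\]
The Poisson operator $P_r$ commutes with rotations, is a contraction on every $L^s(S)$, and multiplies spherical harmonics of degree $k$ by $r^k$. The operator $R$ multiplies them by $\mu_k$, where $\mu_k=0$ for odd $k$ and
\[
\mu_{2l}=(-1)^l\prod_{j=0}^{l-1}\frac{2j+1}{2j+d}
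\]
\cite[Lemma 3.4.7]{G}. Since $d\ge2$, we have $\mu_k\to0$. Hence $\|K_r\|_{2\to2}=\sup_k(1-r^k)|\mu_k|$ tends to $0$ as $r\to1$. Also $\|K_r\|_{\infty\to\infty}\le2$. Riesz--Thorin and \eqref{Rpq} now give, respectively,
\begin{equation}\label{K}
\lim_{r\to1}\|K_r\|_{q\to q}=0,\qquad C_1:=\sup_r\|K_r\|_{p\to q}<\infty .
\end{equation}

\emph{Step 2: inversion.} Define
\[
\Phi(\phi)=\phi-K_rQ(\phi).
\]
By H\"older's inequality, a product of $d$ functions in $L^q$ lies in $L^p$, so $\Phi$ is a continuous polynomial map of $L^q(S;\R^n)$ to itself. Its derivative at $w$ is $\phi\mapsto\phi-K_r(M\phi)$, where $M=Q'(w)\in L^{q/(d-1)}$. Split $M$ at height $L$. Since $\frac{d-1}q+\frac1q=\frac1p$,
\[
\|K_r(M\phi)\|_q\le\Big(L\,\|K_r\|_{q\to q}+C_1\big\|M\mathbf 1_{|M|>L}\big\|_{q/(d-1)}\Big)\|\phi\|_q .
\]
Fix $L$ so large that the second term in parentheses is below $\frac14$. Then use \eqref{K} to fix $r$ so that the first is too. Now $\|\Phi'(w)-I\|\le\frac12$. By the inverse function theorem for analytic maps \cite[Chapter 4]{BT}, $\Phi$ maps some open neighborhood $\mathcal O$ of $w$ in $L^q$ bijectively onto an open set, with an analytic inverse $\Psi$.

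\emph{Step 3: symmetry.} For $g\in SO(d+1)$, the function $w\circ g$ solves the same equation as $w$. Hence
\[
\Phi(w\circ g)=w\circ g-(I-P_r)(w\circ g)=(P_rw)\circ g .
\]
Rotations act continuously on $L^q$, so for $g$ near the identity we have $w\circ g\in\mathcal O$, and therefore
\begin{equation}\label{key}
w\circ g=\Psi\big((P_rw)\circ g\big).
\end{equation}
The integral defining $P_rw$ is analytic in the ball $|\xi|<1/r$, which contains the compact set $S$. So $g\mapsto(P_rw)\circ g$ is analytic with values in $C(S)\subset L^q$. By \eqref{key}, the map $g\mapsto w\circ g$ is analytic near the identity, with values in $L^q$.

\emph{Step 4: pointwise values.} For a skew-symmetric matrix $X$, let $D_X$ denote differentiation along the vector field $\xi\mapsto X\xi$. In the sense of distributions,
\[
D_X(w\circ g)=\frac{d}{dt}\Big|_{t=0}w\circ(ge^{tX}).
\]
By Step 3 the right side is again an analytic function of $g$ with values in $L^q$. As $X$ runs over a basis, these vector fields span every tangent space of $S$. Thus $g\mapsto w\circ g$ is analytic with values in $W^{1,q}(S)$, which embeds in $C(S)$ because $q>d$. So $w$ is continuous, and for each $\xi\in S$ the function $g\mapsto w(g\xi)$ is analytic near the identity. Since $g\mapsto g\xi$ is an analytic submersion, $w$ is analytic near $\xi$.
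\end{proof}

For the $C^\infty$ conclusion of \cite{CX}, one may read ``smooth'' for ``analytic'' throughout and use the ordinary inverse function theorem.

\section{Proof of Theorem \ref{main}}\label{s:end}

By \eqref{system} and Proposition~\ref{reg}, $F=\lambda N(v)$ is analytic on $S$. Extend it to $\R^{d+1}\setminus\{0\}$ by $F(z)=|z|^{-d}F(\hat z)$. Then $f=F\circ a$ is analytic.

By homogeneity, $|\nabla^jF(z)|\le C_j|z|^{-d-j}$. Every partial derivative of $a$, of any order, is $O(|a|)$. By the chain rule, $\partial^\alpha f$ is a finite sum of terms
\[
(\nabla^jF)(a)\,[\partial^{\beta_1}a,\dots,\partial^{\beta_j}a]=O\big(|a|^{-d-j}|a|^j\big).
\]
This proves \eqref{decay}. Boundedness follows because $|a|\ge1$.

Finally, $1+|y|\le C|a(y)|^2$. Substituting $z=(\sqrt2\,y',y_d+|y'|^2)$, we get
\[
\int_{\R^d}(1+|y|)^{\delta p}|\partial^\alpha f|^p\,dy\le C\int_{\R^d}(1+|z|)^{2\delta p-d-1}\,dz .
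\]
This is finite when $2\delta p<1$, that is, when $\delta<d/(2d+2)$. \qed

\begin{remark}
Let $N(z)=z^d$. Taking $F\equiv1$ shows that $|a|^{-d}$ solves \eqref{EL} for a suitable $\lambda$. Since $1+|y|\asymp|a|^2$ where $|z_d|\le|z'|$, the range of $\delta$ is optimal.

Moreover, every solution $f\ge0$, $f\not\equiv0$, is comparable to $|a|^{-d}$. Indeed, suppose $F(\eta)>0$. Given $\omega\in S$, choose $\xi\in S$ orthogonal to both $\eta$ and $\omega$. Then \eqref{system} gives in turn $u(\xi)>0$, $v(\omega)>0$ and $F(\omega)\ne0$. So $F$ has a positive minimum; compare \cite{C,MSY}. These are the bounds conjectured in \cite{CX}, with their weight $\upsilon_*\asymp|a|^{-d}$ in place of its reflection $\upsilon$.
\end{remark}

\section{Supplement: proof of Theorem \ref{even}}\label{s:even}

Here $d$ is even and $N(z)=z|z|^{d-1}$. Section~\ref{s:transfer} applies unchanged.

\subsection*{Part (a)}
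The function $N$ is positively homogeneous of degree $d$ and smooth away from $0$. So $Q$ is of class $C^{d-1,1}$: it is $C^{d-1}$ and $Q^{(d-1)}$ is globally Lipschitz. For $j\le d-2$, Taylor's formula gives
\[
|Q^{(j)}(z+\zeta)-Q^{(j)}(z)-Q^{(j+1)}(z)\zeta|\le C(|z|+|\zeta|)^{d-j-2}|\zeta|^2 .
\]
By H\"older's inequality, $\phi\mapsto Q(\phi)$ is then $C^{d-1,1}$ from $L^q$ to $L^p$. Steps 1--3, with the ordinary inverse function theorem, show that $\Psi$ and $g\mapsto w\circ g\in L^q$ are locally $C^{d-1,1}$.

Consequently each $\phi=D_{X_1}\cdots D_{X_j}w$ with $j\le d-1$ lies in $L^q$ and satisfies $\|\phi\circ e^{tX}-\phi\|_q=O(|t|)$ for every $X$. By the difference quotient criterion, $\phi\in W^{1,q}(S)\subset C(S)$. Thus $w$ and $F=\lambda N(v)$ are $C^{d-1}$, and the chain rule argument of Section~\ref{s:end} applies for $|\alpha|\le d-1$. \qed

\subsection*{Part (b)}
We use the following case of a theorem of Kalachev and Sadov \cite[Theorem 1]{KS}: convolution with any kernel in $L^{3/2}(\R)$ attains its norm as an operator from $L^{3/2}(\R)$ to $L^3(\R)$.

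Regard $S$ as a subset of $\C\times\R$. Put $\langle r\rangle=(1+r^2)^{1/2}$ and $\omega(r,\theta)=(re^{i\theta},1)/\langle r\rangle$. For $G\ge0$ on $(0,\infty)$ and $j=1,2$, define even functions on $S$ by
\[
E_jG\big(\pm\omega(r,\theta)\big)=e^{i\theta}\big(\langle r\rangle r^{-2/3}\big)^jG(r).
\]
They are odd in the last coordinate $\xi_3$, and $N(E_1G)=E_2(G^2)$. By \eqref{solid}, $E_2G\in L^{3/2}(S)$ if and only if $G\in L^{3/2}(dr/r)$.

Apply \eqref{solid} in the plane $\omega(r,0)^\perp$ to the line $\{(-1/r+it,1):t\in\R\}$, for which $h=\langle r\rangle/r$. With $s=(r^{-2}+t^2)^{1/2}$, this gives
\[
\pi\,RE_2G\big(\omega(r,0)\big)=\frac{\langle r\rangle}r\int_\R\frac{-1/r+it}{s}\,s^{-4/3}G(s)\,dt .
\]
The imaginary part cancels. Changing variables from $t$ to $s$ and rotating in $\theta$, we obtain $RE_2G=-\frac2\pi E_1(JG)$, where
\[
JG(r)=\int_0^\infty k(rs)G(s)\,\frac{ds}s,\qquad k(\tau)=\tau^{-1/3}(\tau^2-1)^{-1/2}\,\mathbf 1_{\tau>1}.
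\]

We have $k\in L^{3/2}(d\tau/\tau)$, and in logarithmic coordinates $J$ is a convolution composed with a reflection. So $J:L^{3/2}(dr/r)\to L^3(dr/r)$ has a maximizer $G$. Since $k\ge0$, we may take $G\ge0$. As $J$ is symmetric, the first variation gives
\[
J\big((JG)^2\big)=\kappa\,G^{1/2}\qquad\text{for some }\kappa>0 .
\]
For $F=E_2G$ we then find $u=-\frac{2c}\pi E_1(JG)$ and $v=(\frac{2c}\pi)^3\kappa\,E_1(G^{1/2})$. So \eqref{system} holds for some $\lambda>0$.

By the proof of (a), $v$ is $C^1$. It is odd in $\xi_3$, so $v=O(|\xi_3|)$ and $F=\lambda N(v)=O(\xi_3^2)$. If $F$ were $C^2$ near a point of the equator $\xi_3=0$, its oddness would force $F=o(\xi_3^2)$ there. However, $k(\tau)\ge\tau^{-4/3}$ for $\tau>1$, so for large $r$,
\[
\kappa\,G(r)^{1/2}\ge r^{-4/3}\int_{1/r}^\infty s^{-4/3}\big(JG(s)\big)^2\,\frac{ds}s\gtrsim r^{-4/3}.
\]
Hence $|F|=\langle r\rangle^2r^{-4/3}G(r)\gtrsim r^{-2}\ge\xi_3^2$ near the equator. So $F$ is not $C^2$ near any point of the equator.

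Choose a rotation $g$ that does not preserve the equator. Then $F\circ g$ also solves \eqref{system}, and it is not $C^2$ on the open upper hemisphere. Since $\hat a$ is a diffeomorphism of $\R^2$ onto that hemisphere, $f=|a|^{-2}F(g\hat a)\in L^{3/2}(\R^2)$ is a solution of \eqref{EL} that is not $C^2$. \qed

\medskip
For this nonpolynomial $N$, we do not decide whether nonsmooth solutions exist for even $d\ge4$, or whether they can be real-valued. Nonnegative solutions are always covered by Theorem~\ref{main}.

\end{document}
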